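# On the fate of interacting holographic dark energy with a Nojiri–Odintsov cut-off in general relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a flat universe in which cold dark matter interacts with holographic dark energy whose Nojiri–Odintsov cut-off is a function of the future event horizon $L_f$. The integral definition of $L_f$ is imposed exactly. For a class of cut-offs and of linear and nonlinear interactions, we prove that one threshold on $HL_f$ separates solutions of finite lifetime from spurious solutions, and we bracket it in closed form. For the quadratic cut-off, every consistent solution in which dark matter is being diluted today ends in a Big Rip, except one that tends to de Sitter space. We list all sequences of phantom divide crossings and find exactly which part of the half-plane $w>-1$ of the $(w,w')$ diagram the models fill. Consistent models exist beyond the bound $w_0<-0.89$ recently obtained for densities that fall with $L_f$. They reach the Big Rip within a time $H_0^{-1}\ln[(5+3w_0)/(3+3w_0)]$. The generalized second law fails, for any positive temperature, on every solution that runs from a matter era to a Big Rip.

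## 1 Introduction

The origin of the accelerated expansion of the universe [1] remains unknown. In holographic models the dark energy density is fixed by an infrared length $L$. Li [2] identified this length with the future event horizon $L_f$, and Nojiri and Odintsov [3] allowed it to be a function of $L_f$ and of other scales.

Khurshudyan [4] combined the cut-off

$$\rho_{de}=\frac{3c^2}{L^2},\qquad \frac cL=\frac{\alpha_0+\alpha_1L_f+\alpha_2L_f^2}{L_f}\tag{1}$$

with four interactions between dark energy and dark matter. From numerical solutions for selected parameters, that work concluded that the models are viable and obey the generalized second law for small coupling. It left their future singularities open.

Such models are solved through the local equation $\dot L_f=HL_f-1$, whose solutions need not be the event horizon [5]. Two recent papers examined the consequences.

For non-interacting fluids, Yerokhin [6] gave an integral criterion for consistency, proved that $L_f$ has at most one maximum, and described the late-time regimes. He also found the two local mechanisms of phantom divide crossing. He noted that a phantom-to-quintessence crossing results if $\rho_{de}$ rises with $L_f$ at that maximum, but adopted a parameter range that excludes this.

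Suresh Kumar, Pandey, Sharma and Pankaj [7] treated entropies that grow faster than the area. They showed that, with conserved matter, consistency is equivalent to $\rho_{de}L_f^2<3$ at all times, which is tested by integrating into the future. Where $\rho_{de}$ falls with $L_f$, they deduced

$$w<-\tfrac13-\tfrac23\sqrt{1-\Omega_{dm}}\simeq-0.89\qquad(\Omega_{dm}=0.3).\tag{2}$$

The central values of $w_0$ reported by DESI [8] lie above this bound. For interacting power-law models, Astashenok and Tepliakov [9] located the critical points, including a de Sitter saddle, without imposing the horizon condition.

Here we go beyond these results in three ways. We solve the consistency problem globally in the presence of interaction. We give closed-form tests that use present-day quantities alone. We also analyse the branch on which $\rho_{de}$ rises with $L_f$, where Eq. (2) does not apply. On that branch we obtain a sharp inequality between $w$ and $w'$, and an upper limit on the remaining lifetime of the universe.

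Section 2 sets up the models. Section 3 classifies their solutions, singularities and crossings. Section 4 treats the $(w,w')$ diagnostic and the lifetime, and Section 5 the thermodynamics. Section 6 discusses the results.

## 2 Interacting models and the horizon condition

We use $8\pi G=1$ and write $R=L_f$, $\rho=\rho_{de}+\rho_{dm}$ and $x=\Omega_{dm}\in(0,1)$. For an expanding flat universe the equations are

$$3H^2=\rho,\qquad \rho_{de}=\frac{3P(R)^2}{R^2},\qquad \dot R=HR-1,\qquad \dot\rho_{dm}+3H\rho_{dm}=Q=3H\rho\,g(x).\tag{3}$$

We make two assumptions.

**(A1)** $P$ is positive and $C^2$ on $(0,\infty)$, with $dP/dR>0$ and $\int_1^\infty dR/(RP)<\infty$. We put $\alpha_0=P(0^+)$.

**(A2)** $g$ is $C^1$ on $[0,1]$, with $g(0)\ge0$, $g<1/3$ and $dg/dx\le2/3$.

Assumption (A1) covers every non-constant polynomial with non-negative coefficients. It also covers the Barrow form $P\propto R^{\Delta/2}$ with $\Delta>0$ and the Kaniadakis form $P^2=c^2+KR^4$ with $K>0$. By the *quadratic cut-off* we mean Eq. (1) with $\alpha_0,\alpha_2>0$ and $\alpha_1\ge0$.

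Let $\phi=x-g(x)$. By (A2), $d\phi/dx\ge1/3$ and $\phi>x-1/3$, so $\phi$ has a single zero $x_*\in[0,1/3)$. We define

$$\xi=\frac{x-x_*}{1-x_*}$$

and choose constants $\lambda_\pm>0$ with $\lambda_-\xi\le\phi\le\lambda_+\xi$ for $x\ge x_*$. All four interactions of Ref. [4] satisfy (A2) for $0\le b<1/3$.

| $Q$ | $g$ | $x_*$ | $\lambda_-$ | $\lambda_+$ |
|---|---|---|---|---|
| $3bH\rho$ | $b$ | $b$ | $1-b$ | $1-b$ |
| $3bH\rho_{de}\rho_{dm}/\rho$ | $bx(1-x)$ | $0$ | $1-b$ | $1$ |
| $3bH\rho_{de}^2/\rho$ | $b(1-x)^2$ | $1-\frac{2}{1+\sqrt{1+4b}}$ | $1$ | $1+x_*$ |
| $3bH\rho_{dm}^2/\rho$ | $bx^2$ | $0$ | $1-b$ | $1$ |

*Table 1: The interactions of Ref. [4] and their constants.*

We introduce

$$u=HR=\frac{P}{\sqrt{1-x}},\qquad s=1-\frac1u,\qquad \nu=\frac{d\ln P}{d\ln R}-1>-1,\tag{4}$$

so that $u^2=P^2+\rho_{dm}R^2/3$. With a prime for $d/d\ln a$, Eq. (3) gives

$$(\ln R)'=s,\qquad \rho_{dm}'=-3\rho\phi,\qquad(\ln\rho_{de})'=2\nu s,\tag{5}$$

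and hence

$$x'=-(1-x)(3\phi+2x\nu s),\qquad(\ln u)'=[1+(1-x)\nu]\,s-\tfrac32\phi.\tag{6}$$

The square bracket is positive. Dark matter is being diluted exactly when $x>x_*$.

We describe dark energy by $w=-1-\rho_{de}'/(3\rho_{de})$. Its pressure-to-density ratio is $\omega_{de}=w-g/(1-x)$, so the two agree without interaction. Then $w$ and the deceleration parameter $q$ are given by

$$\epsilon\equiv\tfrac32(1+w)=-\nu s,\qquad 1+q=\tfrac32\phi+(1-x)\epsilon.\tag{7}$$

Let $t_s\le\infty$ be the end of the maximal solution. We call the solution *admissible* if $R=a\int_t^{t_s}dt/a$. Since $d(R/a)/dt=-1/a$, we have the known criterion [5, 6]

$$\text{admissible}\iff \lim_{t\to t_s}\frac Ra=0\iff\int^{t_s}\frac{dt}{R}=\infty.\tag{8}$$

By (A1), $P$ is unbounded. If $\alpha_0^2<1-x_*$, the equation $P(R_*)^2=1-x_*$ therefore has one root, and $D=(R_*,x_*)$ is a de Sitter point with $u=1$. Otherwise we set $R_*=0$.

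**Lemma.** *If $R$ is monotone towards the future and stays in a compact subset of $(0,\infty)$, then $t_s=\infty$, the point $D$ exists, and the solution tends to $D$.*

*Proof.* The density $\rho_{de}$ is bounded above and away from zero. The density $\rho_{dm}$ is bounded above, because it decreases whenever $\rho_{dm}\ge\rho_{de}/2$. It cannot vanish in finite time, because $\phi\le Cx$ for some constant $C$. So $t_s=\infty$.

Extend $g$ smoothly to slightly negative $x$. The orbit then has a non-empty, compact, invariant limit set [10], on which $R$ is constant. There $u=1$ by Eq. (5), and then $\phi=0$ by Eq. (6). ∎

## 3 Cosmography of the models

### 3.1 Admissible models

A subscript $0$ on a dynamical quantity denotes its present value.

**Result 1.** *Assume (A1), (A2) and $x_0>x_*$. If $\alpha_0^2\ge1-x_*$, the solution is not admissible. If $\alpha_0^2<1-x_*$, there is a function $u_c(x)>1$ on $(x_*,1)$ with the following properties.*

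*(a) If $u_0<u_c(x_0)$, the solution is admissible. After at most one maximum, $R$ decreases strictly and reaches zero at a finite time.*

*(b) If $u_0=u_c(x_0)$, the solution is admissible and tends to $D$ with $R$ increasing.*

*(c) If $u_0>u_c(x_0)$, the solution is not admissible.*

*Proof.* Consider the sectors

$$\mathrm I=\{u>1,\ R<R_*\},\qquad \mathrm{II}=\{u\le1,\ R<R_*\},\qquad \mathrm{III}=\{u>1,\ R\ge R_*\}.$$

They contain all states with $x>x_*$, since $u\le1$ and $x>x_*$ imply $P^2<1-x_*$. If $R_*=0$, all such states lie in III.

*Sector III.* Here $R$ increases. At a point with $u=1$ and $R>R_*$ we would have $x<x_*$ and hence $u'>0$, so $u$ cannot come down to $1$. By the Lemma, $R\to\infty$. Since $u>P$, the integral $\int dt/R=\int dR/[R(u-1)]$ converges by (A1), as in Refs. [6, 7]. The solution is not admissible.

*Sector II.* Start from $u_1\le1$ and $x_1>x_*$, where $u'<0$. Suppose $u$ later returns to $u_1$ for the first time. Meanwhile $R$ has decreased, so at the return $x=1-P^2/u_1^2>x_1$. This gives $u'<0$, which is impossible at a return from below. Thus $u<u_1$ at all later times.

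If $u_1=1$, we restart slightly later, so we may take $u_1<1$. Then $\dot R<u_1-1<0$ and $t_s$ is finite. By the Lemma $R\to0$, so Eq. (8) holds. Because $u>\alpha_0$, we also obtain

$$\frac{R_0}{1-\alpha_0}<t_s-t_0<\frac{R_0}{1-u_0}\qquad\text{if }u_0<1.\tag{9}$$

*Sector I.* Here $x>x_*$ and

$$0<s<\bar s(x)\equiv1-\sqrt{1-\xi}.\tag{10}$$

We claim that $3\phi>2x\bar s$ on $(x_*,1]$. For $x\ge1/2$, we have $\bar s\le\xi\le x$ and $3\phi>3x-1\ge2x^2$. For $x<1/2$,

$$2x\bar s<\bar s=\frac{x-x_*}{1-x_*+\sqrt{(1-x_*)(1-x)}}<x-x_*\le3\phi,$$

because the denominator exceeds $2/3+1/\sqrt3>1$. As $\nu>-1$, it follows that in I

$$[\ln(1-x)]'>3\phi-2x\bar s>0.\tag{11}$$

An orbit in I stays there towards the past, since $R$ decreases in that direction and $u'<0$ on the boundary $u=1$, $R<R_*$. It extends to $a\to0$, because $(\ln R)'$ and $(\ln\rho_{dm})'$ are bounded. By Eq. (11), $x\to1$ in that limit.

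*The separatrix.* In the variables $(\ln R,\ln u)$, the linearization at $D$ is

$$\begin{pmatrix}0&1\\ A(1+\nu_*)&\ 1+(1-x_*)\nu_*-A\end{pmatrix},\qquad A=3(1-x_*)\frac{d\phi}{dx}(x_*)>0.$$

Its determinant is negative, so $D$ is a hyperbolic saddle. The stable eigenvector is $(1,\lambda)$ with $\lambda<0$. By the stable manifold theorem [10], exactly one orbit in I tends to $D$. It is admissible, since $R$ is bounded and $a\to\infty$. Along it $x$ falls strictly from $1$ to $x_*$, so it is a graph $u=u_c(x)$.

At fixed $x$, $u$ increases with $R$. Hence, among states with $x>x_*$, those in II lie below the graph and those in III lie above it. By the Lemma, every other orbit in I enters II or III, and it does so with $x>x_*$. Orbits cannot cross, so those below the graph enter II and those above it enter III. ∎

For $Q=3bH\rho$, admissible solutions with $x_0>x_*$ therefore exist if and only if $b<1-\alpha_0^2$.

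### 3.2 A test without integration

States in II and III are already decided. For a state in I, let $m$ and $M$ be the smallest and largest of the number $1$ and the values of $1+\nu$ on $[R_0,R_*]$. Put

$$\gamma_-=\frac{3\lambda_-}{2(M+3\lambda_-)},\qquad\gamma_+=\frac{3\lambda_+}{2(m+3\lambda_+)}.$$

**Result 2.** *For a state in I, case (a) holds if $u_0\le(1-\gamma_-\xi_0)^{-1}$, and case (c) holds if $u_0\ge(1-\xi_0)^{-\gamma_+}$.*

*Proof.* Let $W=\ln u+\psi(\xi)$ and $\theta=-2(1-\xi)\,d\psi/d\xi$. Equation (6) gives

$$W'=\kappa s-\tfrac32(1-\theta)\phi,\qquad\kappa=1+\nu\,[1-(1-\theta)x].$$

For $0\le\theta\le1$, we have $m\le\kappa\le M$ while the orbit remains in I.

First take $\psi=\ln(1-\gamma_-\xi)$, for which $0<\theta<2\gamma_-<1$. If $W\le0$, then $s\le\gamma_-\xi$, and

$$W'<\left[M\gamma_--\tfrac32(1-2\gamma_-)\lambda_-\right]\xi=0.$$

So $W$ becomes negative and keeps decreasing. The orbit cannot tend to $D$, where $W=0$. Nor can it reach $R=R_*$, where $s=\bar s>\xi/2$ and so $W>0$. It enters II.

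Next take $\psi=\gamma_+\ln(1-\xi)$, for which $\theta=2\gamma_+<1$. If $W\ge0$, then $s\ge1-(1-\xi)^{\gamma_+}>\gamma_+\xi$, and

$$W'>\left[m\gamma_+-\tfrac32(1-2\gamma_+)\lambda_+\right]\xi=0.$$

The orbit can neither tend to $D$ nor reach $u=1$, where $W<0$. It enters III. ∎

As an illustration, take $b=0$ and $x_0=0.3$. The instantaneous rules of Ref. [7] leave $1\le u_0<1.195$ to numerical integration. For the quadratic cut-off $M<2$, and $m=1$ when $\nu_0\ge0$. The undecided range then lies within $1.098<u_0<1.144$.

A check is provided by $P=\alpha_1R$, whose separatrix is $\Lambda$CDM. Result 2 gives $1.126<u_c<1.144$, while the exact value is $\int_0^1dy\,(0.7+0.3y^3)^{-1/2}\simeq1.141$.

### 3.3 The future singularity

If $\alpha_0=0$, the end point in case (a) need not be singular, as $P=\alpha_1R$ shows. For polynomial cut-offs with $\alpha_0>0$ it always is.

**Result 3.** *Suppose also that $\alpha_0>0$ and that $\nu\to-1$ as $R\to0$. In case (a), $x$ tends to the unique root $x_\infty\in[0,x_*]$ of*

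$$G(x)\equiv x\left(1-\frac{\sqrt{1-x}}{\alpha_0}\right)-\frac32\phi(x)=0.$$

*With $u_\infty=\alpha_0/\sqrt{1-x_\infty}<1$, the universe ends in a Big Rip with*

$$H\sim\frac{u_\infty}{1-u_\infty}\,\frac1{t_s-t},\qquad w\to-\frac13-\frac{2}{3u_\infty}.\tag{12}$$

*Proof.* At late times $\alpha_0<P<u<1$. Hence $x<1-\alpha_0^2$, and $\ln a=\int u\,dt/R\to\infty$. As $R\to0$, Eq. (6) becomes $x'=2(1-x)[G(x)+o(1)]$, uniformly in $x$.

On $(x_*,1-\alpha_0^2]$ the first term of $G$ is non-positive and $\phi>0$, so $G<0$. On $[0,x_*]$ put $y=\sqrt{1-x}/\alpha_0>1$. Since $x<1/3$,

$$\frac{dG}{dx}=1-y+\frac{xy}{2(1-x)}-\frac32\frac{d\phi}{dx}\le\frac12-\frac34y<0.$$

Also $G(0)\ge0\ge G(x_*)$. Thus $G$ has a single zero, and its sign is that of $x_\infty-x$.

Outside any neighbourhood of $x_\infty$, $|G|$ has a positive lower bound. So $x$ enters that neighbourhood and stays there. Hence $\dot R\to u_\infty-1$, which together with Eq. (7) gives Eq. (12) and $1+q\to1-1/u_\infty<0$. The scale factor, density and pressure all diverge at $t_s$, which is a type I singularity [11]. ∎

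This answers the question left open in Ref. [4]: none of its interactions removes the singularity or changes its type. Those with $g(0)=0$ leave the non-interacting exponent [6] unchanged. The other two give $x_\infty>0$ when $b>0$, and move the limit of $w$ towards $-1$.

### 3.4 Crossings of the phantom divide

From now on the cut-off is quadratic. With $\mu=\alpha_0/P$,

$$\nu=\frac{\alpha_2R^2-\alpha_0}{P},\qquad -1<\nu\le1-2\mu,\qquad\frac{d\nu}{d\ln R}=\nu-\nu^2+2\mu.\tag{13}$$

So $\rho_{de}$ falls with $R$ below $R_m=\sqrt{\alpha_0/\alpha_2}$ and rises above it.

We say that a solution has a *matter era* if $x\to1$ as $a\to0$. Then $u\to\infty$, $s\to1$ and $R\to0$. For $R_*>0$, these are therefore exactly the orbits that pass through I.

**Result 4.** *Table 2 lists all histories of $w$ for admissible solutions with a matter era. Histories with three crossings exist if and only if*

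$$2\alpha_0+\alpha_1\sqrt{\alpha_0/\alpha_2}<\sqrt{1-x_*}.\tag{14}$$

*A crossing from phantom to quintessence occurs only at $HL_f=1$, and is always followed by a Big Rip.*

| Fate | Condition | Successive signs of $1+w$ |
|---|---|---|
| de Sitter | $R_*\le R_m$ | $+$ |
| de Sitter | $R_*>R_m$ | $+,-$ |
| Big Rip | $R_{\max}\le R_m$ | $+,-$ |
| Big Rip | $R_{\max}>R_m$ | $+,-,+,-$ |

*Table 2: Possible histories. $R_{\max}$ is the largest value of the horizon radius.*

*Proof.* By Eqs. (7) and (13), $1+w$ has the sign of $(R_m-R)\dot R$. By Result 1, $R$ either rises from $0$ to $R_*$, or rises to $R_{\max}<R_*$ and returns to $0$. This gives the table and the last statement.

Every $R_{\max}\in(0,R_*)$ occurs, because the orbit through $u=1$, $R=R_{\max}$ has $u'<0$ there and so comes from I. Three crossings are thus possible exactly when $P(R_m)<P(R_*)$, which is Eq. (14). ∎

Consider the values used in Ref. [4]: $H_0=0.7$, $x_0=0.3$, $\alpha_0=0.15$ and $\alpha_1=0.25$. The Friedmann equation requires $\alpha_0/R_0+\alpha_2R_0\simeq0.336$. If $\nu_0\le0$, this forces $u_0<0.63$ and hence $w_0\le-1$.

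The tables of Ref. [4] correspond to $w_0\simeq-0.98>-1$. Any solution with these data therefore has $\nu_0>0$ and $u_0<1$, whatever $\alpha_2$ is. It ends in a Big Rip, with $w\to-43/9$ when $g(0)=0$.

## 4 The $(w,w')$ diagnostic and the remaining lifetime

The $(w,w')$ plane [12] was used in Ref. [4] to compare individual solutions. For $w>-1$ we can find the whole region occupied by the models.

**Result 5.** *Fix $g$, $H_0$, $x_0>x_*$ and $w_0>-1$. An admissible solution with a quadratic cut-off and slope $w_0'$ exists if and only if*

$$w_0'<\frac{5+3w_0}{2}\,\big[(2-x_0)(1+w_0)+\phi(x_0)\big].\tag{15}$$

*If $g(0)=0$, it can be chosen to have a matter era and a past crossing from phantom to quintessence.*

*Proof.* Equations (6) and (7) give $s'=(1-s)(s-1-q)$. Differentiating $\epsilon=-\nu s$ and using Eq. (13), we find

$$\epsilon'=\epsilon(1+\epsilon)+(\nu+\epsilon)(1+q)-2\mu s^2.\tag{16}$$

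Here $1+q>0$ by Eq. (7), and $\nu<1$. So $\epsilon'<(1+\epsilon)(\epsilon+1+q)$, which is Eq. (15).

Conversely, choose $\nu_0\in(0,1)$ and set

$$u_0=\frac{\nu_0}{\nu_0+\epsilon_0},\qquad R_0=\frac{u_0}{H_0},\qquad P_0=u_0\sqrt{1-x_0},$$

$$\alpha_0=\frac{1-\nu_0}{2}P_0,\qquad\alpha_1=0,\qquad\alpha_2=\frac{1+\nu_0}{2}\frac{P_0}{R_0^2}.\tag{17}$$

This state has the prescribed $H_0$, $x_0$ and $w_0$. It lies in II, so it is admissible. The value of $q_0$ does not depend on $\nu_0$, and the last term of Eq. (16) equals $-(1-\nu_0)\epsilon_0^2/\nu_0^2$. As $\nu_0$ runs over $(0,1)$, $\epsilon_0'$ therefore increases continuously from $-\infty$ to the bound.

If $g(0)=0$, then $\phi\ge x/3$ and $(\ln\rho_{dm})'\le-1$. Follow the orbit into the past. While $u<1$, $R$ grows but stays below $R_*$, and $\rho_{dm}R^2$ grows at least as fast as $1/a$. Since $\rho_{dm}R^2<3u^2$, the orbit reaches $u=1$ after finitely many e-folds. It therefore came from I, with $R_{\max}>R_0>R_m$. ∎

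For example, take $b=0$, $x_0=0.3$, $w_0=-0.8$ and $\nu_0=0.9$. Equations (16) and (17) give $\alpha_0\simeq0.031$, $\alpha_2\simeq1.06H_0^2$ and $w_0'\simeq0.78$. This solution has a matter era and a true event horizon, and it lies well above the bound (2).

Exceeding that bound fixes the future. Define

$$w_+=-\frac13-\frac23\sqrt{1-\xi_0},\qquad w_-=-\frac53+\frac23(1-\xi_0)^{\gamma},\qquad\gamma=\frac{3\lambda_+}{2+6\lambda_+}.$$

For $b=0$ and $x_0=0.3$, these are $w_+\simeq-0.891$ and $w_-\simeq-1.083$.

**Result 6.** *Let a solution with a quadratic cut-off be admissible, with $x_0>x_*$. If $w_0\notin(w_-,w_+)$, it ends in a Big Rip, and*

$$t_s-t_0<\frac{2}{3H_0|1+w_0|}.\tag{18}$$

*If $w_0\ge\max(w_+,-0.95)$, then also*

$$t_s-t_0<\frac1{H_0}\ln\frac{5+3w_0}{3(1+w_0)}.\tag{19}$$

*Proof.* If $u_0=1$, then $w_0=-1$. If $u_0>1$, the state lies in I, and Eq. (10) gives $\epsilon_0<s_0<\bar s$, that is, $w_0<w_+$. If in addition $\epsilon_0<0$, then $\nu>0$ on $[R_0,R_*]$ and $m=1$. Result 2 then gives $|\epsilon_0|<s_0<1-(1-\xi_0)^\gamma$, that is, $w_0>w_-$.

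Outside $(w_-,w_+)$ we must therefore have $u_0<1$, and Result 3 applies. The upper limit in Eq. (9) equals $1/(H_0|s_0|)$. Since $|\epsilon_0|<|s_0|$, Eq. (18) follows.

For Eq. (19), note that $\epsilon_0>0$ and $s_0<0$ give $\nu_0>0$. Put $\beta=1-\alpha_0/P(R_0)$. Then $\nu_0\le2\beta-1$ by Eq. (13), so $1/2<\beta<1$. Define

$$\bar u(R)=u_0\left(1-\beta+\beta\frac R{R_0}\right).$$

Convexity of $P$ gives $P\le\sqrt{1-x_0}\,\bar u$ on $[0,R_0]$.

We claim that $u\le\bar u(R)$ for $t\ge t_0$. When $x\le x_0$, this follows from Eq. (4). When $x>x_0$, let $R_1>R$ be the radius at the last earlier time at which $x=x_0$. Since then $\rho_{dm}$ has decreased. As $\bar u(R)/R$ is a decreasing function,

$$\frac{\rho_{dm}R^2}{3}\le x_0\,\bar u(R_1)^2\frac{R^2}{R_1^2}\le x_0\,\bar u(R)^2.$$

Adding $P^2$ proves the claim. It follows that

$$H_0(t_s-t_0)\le H_0\int_0^{R_0}\frac{dR}{1-\bar u}=\frac1\beta\ln\left(1+\frac{\beta\nu_0}{\epsilon_0}\right)\le\frac1\beta\ln\left(1+\frac{\beta(2\beta-1)}{\epsilon_0}\right).\tag{20}$$

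Let $Y=\ln(1+1/\epsilon_0)$ and $h(\beta)=(e^{\beta Y}-1)/\beta$. The function $h$ is convex for $\beta>0$, and $h(1)=1/\epsilon_0$. Its slope at $\beta=1$ is $[(1+\epsilon_0)Y-1]/\epsilon_0$.

The quantity $(1+\epsilon_0)Y$ decreases with $\epsilon_0$, and it is about $2.86$ at $w_0=-0.95$. So the slope is below $2/\epsilon_0$, and convexity gives $h(\beta)>(2\beta-1)/\epsilon_0$. The right-hand side of Eq. (20) is therefore less than $Y$, which is Eq. (19). ∎

The limits (18) and (19) contain neither the $\alpha_i$ nor $b$. Equation (18) resembles the estimate for a constant $w<-1$ [13], but here it is a strict bound and applies also to $w_0>-1$.

Table 3 evaluates Eqs. (15) and (19) for $b=0$ at two sets of DESI DR2 central values [8], using $w_0'=-w_a$. Both lie inside the allowed region. They come from a parametrized fit over a range of redshifts, so the comparison is only indicative.

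| DESI + CMB + | $\Omega_{m}$ | $(w_0,w_0')$ | Limit on $w_0'$ | Limit on $H_0(t_s-t_0)$ |
|---|---|---|---|---|
| Pantheon+ | $0.31$ | $(-0.838,\ 0.62)$ | $0.73$ | $1.63$ |
| Union3 | $0.33$ | $(-0.667,\ 1.09)$ | $1.33$ | $1.10$ |

*Table 3: For $H_0^{-1}=14.5$ Gyr, the last column corresponds to about 24 and 16 Gyr.*

## 5 Thermodynamics

We adopt the definitions of Ref. [4]. The horizon entropy is $S_h=8\pi^2L^2$ and the volume is $V=4\pi L^3/3$. Each fluid obeys $T\,dS_i=d(\rho_iV)+p_i\,dV$, with a common temperature $T$, which we take to be continuous and positive.

The interaction cancels in the sum of the fluid entropies. Using $\rho+p=2H^2(1+q)$ and $\dot L=\epsilon HL$, we find

$$\dot S_{tot}=16\pi^2HL^2\left[\epsilon-\frac{H^2L}{2\pi T}(1+q)(1-\epsilon)\right].\tag{21}$$

**Result 7.** *Consider an admissible solution with a quadratic cut-off and a matter era. If it ends in a Big Rip, then for any such $T$ the total entropy decreases on an open interval around the time at which $HL_f=1$. If $T=1/(2\pi L)$, the total entropy decreases at all sufficiently early times, whatever the fate.*

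*Proof.* At $u=1$ we have $\epsilon=0$ and $1+q=3\phi/2>0$, so Eq. (21) is negative.

For $T=1/(2\pi L)$, the coefficient $H^2L/(2\pi T)$ equals $c^2u^2/P^2$. In I we have $P<1$, $|\epsilon|<1$ and $1-\epsilon>1-s=1/u$. As $a\to0$, $u\to\infty$ and $1+q\to3\phi(1)/2>1$. The bracket is then less than $1-c^2u(1+q)$, which tends to $-\infty$. ∎

Failures of the second law were found earlier at the event horizon [14], and at the crossing $HL_f=1$ for non-interacting fluids [6]. Result 7 shows that neither the interactions nor the surface $L\ne L_f$ used in Ref. [4] restores it.

With $T=1/(2\pi L)$, the law also fails today for the values tabulated in Ref. [4]. They give $\epsilon_0<0.04$, $1+q_0>0.37$ and $H_0^2L_0^2=c^2/(1-x_0)\simeq0.80$, so the bracket in Eq. (21) is negative. That work does not specify $T$, and it uses the redshift derivative, whose sign is opposite to that of $\dot S_{tot}$. Its restriction $b<0.01$ does not secure the second law, since Result 7 includes $b=0$.

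## 6 Discussion

Requiring $L_f$ to be the actual event horizon leaves few possibilities for the quadratic Nojiri–Odintsov cut-off. For each interaction of Ref. [4] with $0\le b<1/3$, an admissible universe in which dark matter is now being diluted either lies on a single orbit tending to de Sitter space or ends in a Big Rip. Results 1 and 2 extend the consistency theory of Refs. [6, 7] to interacting fluids, and they apply also to the Barrow and Kaniadakis models.

The branch on which $\rho_{de}$ rises with the horizon was excluded from the fits of Ref. [7]. In the quadratic model it is the only branch that gives a phantom-to-quintessence crossing, and it realizes every pair $(w_0,w_0')$ with $w_0>-1$ allowed by Eq. (15). The weakening of dark energy is then temporary. For $\Omega_{dm}=0.3$, any $w_0\ge-0.89$ implies a Big Rip in less than two Hubble times.

Our analysis concerns the flat two-fluid background. It does not cover spatial curvature, which Ref. [7] allows, nor radiation, perturbations or the sign-changing interactions mentioned in Ref. [4]. We have made no fit to data. Such a fit on the rising branch is the natural next step, and Eq. (17) supplies parameters for it that satisfy the horizon condition automatically.
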